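\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{On a short proof of global existence for a nonlocal cross-diffusion model with size exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short and self-contained proof of the global existence theorem of Berendsen, Burger and Pietschmann for a degenerate cross-diffusion system with size exclusion and nonlocal interaction on a bounded Lipschitz domain. The main ingredient is a form of the diffusive flux that is linear in the individual densities and has undifferentiated coefficients. As a consequence, only the total density has to converge strongly. Together with a Galerkin approximation in entropy variables, this reduces the proof to one ordinary differential equation, one estimate and one limit. No time discretization, topological fixed point theorem or degenerate Aubin--Lions lemma is needed. Finally we treat the whole space, where the same method applies and where an example shows that global Sobolev regularity requires an additional condition on the confining potential.
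\end{abstract}

\section{Introduction}

Continuum limits of lattice models in which particles can only jump to empty sites are widely used to describe crowded motion, for instance of cells or ions (cf.\ e.g.\ \cite{BDPS,GJ,PH,SLH}). For several species they lead to cross-diffusion systems that degenerate where no free space is left. Berendsen, Burger and Pietschmann \cite{BBP} combined this mechanism with long-range attraction. Their model for two densities $r_1,r_2$ (called $r,b$ in \cite{BBP}), with total density $\rho=r_1+r_2$, reads
\begin{align}
\partial_t r_1&=\nabla\cdot\big(\eps(1-\rho)\nabla r_1+\eps r_1\nabla\rho+r_1(1-\rho)\nabla(c_{11}K*r_1-K*r_2+V_1)\big),\label{eq:model1}\\
\partial_t r_2&=D\,\nabla\cdot\big(\eps(1-\rho)\nabla r_2+\eps r_2\nabla\rho+r_2(1-\rho)\nabla(c_{22}K*r_2-K*r_1+V_2)\big),\label{eq:model2}
\end{align}
in $\Omega\subset\R^N$ with no-flux boundary conditions. Here $\eps,D>0$, $K$ is an interaction kernel, and $V_1,V_2$ are external potentials. We allow for two potentials in order to cover both $V_1=V_2=V$, as in the introduction of \cite{BBP}, and $V_1=V$, $V_2=V/D$, as in its existence theorem.

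The main result of \cite{BBP}, Theorem~4.1 there, is the global existence of weak solutions on bounded Lipschitz domains. We reprove it as Theorem~\ref{thm:main}, with the same conclusions under somewhat weaker assumptions.

\subsection{Connection to earlier proofs}

Set $w=1-\rho$ and $s=\sqrt{w}$. The entropy of the system controls the gradients of $s$ and $sr_i$, but not that of $r_i$. The diffusive flux is therefore understood as
\begin{equation}\label{eq:oldflux}
w\nabla r_i-r_i\nabla w=s\nabla(sr_i)-3\,sr_i\,\nabla s .
\end{equation}
Along an approximating sequence the last term is a product of two factors that a priori converge only weakly. The established remedy is to prove strong convergence of $sr_i$ or of similar products. This was done with the Kolmogorov--Riesz theorem in \cite{BDPS}, with degenerate versions of the Aubin--Lions lemma in \cite{GJ,J,ZJ}, and through estimates on time derivatives of products in \cite{HB}. Recent work on numerical schemes also keeps the product $sr_i\nabla s$ in the flux (cf.\ \cite{BE,CHM}). The proof in \cite{BBP} refers to \cite{BDPS,ZJ} for this step. Before that, it constructs approximate solutions by a regularized implicit Euler scheme, using the Lax--Milgram lemma and a fixed point theorem, and applies the discrete Aubin--Lions lemma of \cite{DJ} to $\rho$.

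Our observation is that the problematic product can be eliminated. Since $sr_i\nabla s=\nabla(wr_i)-s\nabla(sr_i)$, we have
\begin{equation}\label{eq:newflux}
w\nabla r_i-r_i\nabla w=4s\nabla(sr_i)-3\nabla(wr_i).
\end{equation}
The right-hand side is linear in $r_i$, and $s$ is not differentiated on its own. It thus passes to the limit if $\rho$ converges strongly and $r_i$ weakly. To our knowledge \eqref{eq:newflux} has not been used for this purpose before.

The other ideas have clear precedents. Entropy variables as a way to enforce $r_i\ge0$ and $\rho\le1$ are due to \cite{BDPS} and were developed into a general method in \cite{J}. The closest relative of our approximation is the Galerkin scheme of Burger and Schulz \cite{BS} for an active Brownian model, which in turn builds on \cite{BDPS}. We keep their regularization of the time derivative and drop their artificial diffusion. Lemma~\ref{lem:product} is an easy case of a known principle on products of weakly convergent sequences (cf.\ \cite[Lemma~5.1]{L} and \cite{M}). The easy case suffices because the Galerkin equation itself gives weak convergence at every time, so that no time derivative has to be estimated.

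None of these results is invoked in the proof. Apart from basic facts on Sobolev spaces and weak convergence, it uses only the theorems of Picard--Lindel\"of and Rellich.

\subsection{Organization of the paper}

Section~\ref{sec:bounded} contains the statement and the complete proof of the main theorem. Section~\ref{sec:whole} is a supplement on $\Omega=\R^N$. The whole-space statement \cite[Theorem~4.4]{BBP} turns out to be false for general confining potentials. We prove it under a growth condition on $\nabla V$, give a local version without this condition, and present a counterexample.

\section{Transient Model on Bounded Domains}\label{sec:bounded}

Let $\Omega\subset\R^N$ be a bounded Lipschitz domain, $T,\eps,D>0$, $c_{11},c_{22}\in\R$ and $Q=\Omega\times(0,T)$. Densities are extended by zero in convolutions. We assume the following.
\begin{itemize}
\item[\textbf{(K)}] $K\in W^{1,1}_{loc}(\R^N)$ or, more generally, $K\in BV_{loc}(\R^N)$.
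\item[\textbf{(V)}] $V_1,V_2\in H^1(\Omega)$.
\end{itemize}
All kernels and potentials admitted in \cite{BBP} satisfy these conditions. We write $r=(r_1,r_2)$, $d_1=\eps$, $d_2=\eps D$, and
\[
\T=\{r\in\R^2: r_1,r_2\ge0,\ r_1+r_2\le1\},\qquad
a_i[r]=\frac1\eps\big(\nabla V_i+\nabla K*(c_{ii}r_i-r_j)\big),\quad j\ne i.
\]
By Young's inequality for convolutions, $a_i:L^2(\Omega)^2\to L^2(\Omega)^N$ is affine and continuous. This is the only property of the drift that we use. In particular $a_i$ is weakly continuous, and it is bounded on $\T$-valued functions.

\begin{definition}[Weak solution]\label{def:weak}
A measurable function $r:Q\to\T$ is a weak solution of \eqref{eq:model1}--\eqref{eq:model2} with no-flux boundary conditions and initial datum $r^0$ if $\rho,\,s,\,sr_1,\,sr_2\in L^2(0,T;H^1(\Omega))$ and
\begin{equation}\label{eq:weak}
\int_\Omega r_i(t)\varphi\,dx=\int_\Omega r_i^0\varphi\,dx-\int_0^t\!\!\int_\Omega J_i\cdot\nabla\varphi\,dx\,d\tau
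\end{equation}
for $i=1,2$, all $t\in[0,T]$ and all $\varphi\in H^1(\Omega)$, where
\begin{equation}\label{eq:J}
J_i=d_i\big(s\nabla(sr_i)-3sr_i\nabla s+wr_i\,a_i[r]\big).
\end{equation}
\end{definition}

The flux \eqref{eq:J} is the one used in \cite{BBP}. It belongs to $L^2(Q)^N$, so \eqref{eq:weak} says that $r_i(0)=r_i^0$ and that $\partial_tr_i\in L^2(0,T;H^1(\Omega)')$ is given by $\langle\partial_tr_i,\varphi\rangle=-\int_\Omega J_i\cdot\nabla\varphi\,dx$.

\subsection{Entropy variables}

For $u\in\R^2$ we define $r=R(u)$ by
\[
r_i=we^{u_i},\qquad w=\frac1{1+e^{u_1}+e^{u_2}}=1-\rho .
\]
The smooth map $R$ takes $\R^2$ onto the interior of $\T$. Its inverse is $u_i=\log(r_i/w)=\partial h/\partial r_i$, where
\[
h(r)=r_1\log r_1+r_2\log r_2+w\log w\in[-\log3,0]
\]
is the entropy density. The Jacobian $R'(u)=\operatorname{diag}(r)-r\otimes r$ is bounded. It is also positive semidefinite, because $(r\cdot\xi)^2\le\sum_ir_i\xi_i^2$ by the Cauchy--Schwarz inequality.

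Now let $u:\Omega\to\R^2$ be Lipschitz, $r=R(u)$ and $q_i=sr_i\nabla u_i$. Differentiating $s=(1+e^{u_1}+e^{u_2})^{-1/2}$, $sr_i=s^3e^{u_i}$ and $wr_i=s^4e^{u_i}$ gives
\[
\nabla s=-\tfrac12(q_1+q_2),\qquad \nabla(sr_i)=q_i+3r_i\nabla s,\qquad \nabla(wr_i)=sq_i+4sr_i\nabla s .
\]
Since $|q_i|^2\le wr_i|\nabla u_i|^2$ and $\nabla w=2s\nabla s$, we read off
\begin{equation}\label{eq:grad}
|\nabla s|^2+|\nabla w|^2+\sum_i\big(|\nabla(sr_i)|^2+|\nabla(wr_i)|^2\big)\le C\sum_iwr_i|\nabla u_i|^2
\end{equation}
with an absolute constant $C$. Eliminating $\nabla s$ from the last two identities yields \eqref{eq:newflux} in the form
\begin{equation}\label{eq:key}
wr_i\nabla u_i=sq_i=4s\nabla(sr_i)-3\nabla(wr_i).
\end{equation}

\subsection{Existence of weak solutions}

\begin{thm}[Global existence]\label{thm:main}
Assume \textbf{(K)} and \textbf{(V)}. For every measurable $r^0:\Omega\to\T$ the system \eqref{eq:model1}--\eqref{eq:model2} has a weak solution with initial datum $r^0$. In particular $r_1,r_2\ge0$ and $\rho\le1$ almost everywhere, and
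\[
r_i\in L^2(0,T;L^2(\Omega))\cap H^1(0,T;H^1(\Omega)'),\qquad
\rho,\ \sqrt{1-\rho}\,r_i\in L^2(0,T;H^1(\Omega)).
\]
\end{thm}

This contains \cite[Theorem~4.1]{BBP}, where in addition $c_{ii}\le0$, the kernel is radial and monotone, and $r^0$ takes values in the interior of $\T$. The only compactness statement we need is the following.

\begin{lemma}\label{lem:product}
Let $f_n$ be bounded in $L^\infty(0,T;L^2(\Omega))$ with $f_n(t)\wto f(t)$ in $L^2(\Omega)$ for a.e.\ $t$, and let $g_n\wto g$ in $L^2(0,T;H^1(\Omega))$. Then $\int_Qf_ng_n\,dx\,dt\to\int_Qfg\,dx\,dt$.
\end{lemma}

\begin{proof}
The embedding $H^1(\Omega)\hookrightarrow L^2(\Omega)$ is compact by Rellich's theorem, hence so is its adjoint. Thus $f_n(t)\to f(t)$ strongly in $H^1(\Omega)'$ for a.e.\ $t$. By dominated convergence $f_n\to f$ strongly in $L^2(0,T;H^1(\Omega)')$, and we may pair this with $g_n\wto g$.
\end{proof}

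\begin{proof}[Proof of Theorem~\ref{thm:main}]
Throughout, $C$ denotes constants independent of $n$.

\medskip\noindent\textbf{First step: Galerkin approximation.}
Fix a sequence $(\varphi_k)\subset C_c^\infty(\R^N)$ that is dense in $H^1(\R^N)$. As $\Omega$ is Lipschitz, its restrictions are dense in $H^1(\Omega)$. Choose $u^{0,n}\in C_c^\infty(\Omega)^2$ with $R(u^{0,n})\to r^0$ in $L^2(\Omega)^2$. This is possible because $R$ is Lipschitz and, for $0<\theta<1$, we have $(1-\theta)r^0+\theta(\frac13,\frac13)=R(v)$ with a bounded function $v$. Let $X_n\subset W^{1,\infty}(\Omega)$ be a finite-dimensional space containing $\varphi_1,\dots,\varphi_n$ and the components of $u^{0,n}$, and set
\[
\delta_n=\big(n+\|u^{0,n}\|_{L^2(\Omega)}^2\big)^{-1}.
\]
We look for $u=u^n\in C^1([0,T];X_n^2)$ with $u(0)=u^{0,n}$ such that, with $r=R(u)$,
\begin{equation}\label{eq:galerkin}
\frac{d}{dt}\int_\Omega(r_i+\delta_nu_i)\varphi\,dx=-\int_\Omega J_i^n\cdot\nabla\varphi\,dx,\qquad
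J_i^n=d_iwr_i\big(\nabla u_i+a_i[r]\big),
\end{equation}
for all $\varphi\in X_n$ and $i=1,2$. The derivative $\partial_tu$ enters through the bilinear form $\int_\Omega\eta\cdot(R'(u)+\delta_nI)\xi\,dx$, which is positive definite on $X_n^2$. Both this form and the right-hand side depend smoothly on $u\in X_n^2$. Hence \eqref{eq:galerkin} is an ordinary differential equation with a smooth vector field. By the Picard--Lindel\"of theorem it has a local solution, which can be continued as long as it stays bounded.

\medskip\noindent\textbf{Second step: Entropy estimate.}
We take $\varphi=u_i(t)$ and sum over $i$. Using $u_i=\partial h/\partial r_i$ and Young's inequality, we obtain
\begin{align*}
\frac{d}{dt}\int_\Omega\Big(h(r)+\frac{\delta_n}2|u|^2\Big)dx
&=-\sum_id_i\int_\Omega wr_i\big(\nabla u_i+a_i[r]\big)\cdot\nabla u_i\,dx\\
&\le\sum_i\frac{d_i}2\int_\Omega wr_i\big(|a_i[r]|^2-|\nabla u_i|^2\big)dx .
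\end{align*}
Since $h$ is bounded, $\|a_i[r]\|_{L^2(\Omega)}\le C$ and $\delta_n\|u^{0,n}\|_{L^2(\Omega)}^2\le1$, it follows that
\begin{equation}\label{eq:estimate}
\delta_n\|u(t)\|_{L^2(\Omega)}^2+\sum_i\int_0^t\!\!\int_\Omega wr_i|\nabla u_i|^2\,dx\,d\tau\le C
\end{equation}
for all $t\le T$ in the interval of existence. The solution therefore exists on $[0,T]$. Restoring the index $n$, we conclude from \eqref{eq:estimate} and \eqref{eq:grad} that
\begin{itemize}
\item[(i)] $\delta_nu^n(t)\to0$ in $L^2(\Omega)^2$, uniformly in $t$;
\item[(ii)] $J_i^n$ is bounded in $L^2(Q)^N$;
\item[(iii)] $s_n$, $w_n$, $s_nr_i^n$ and $w_nr_i^n$ are bounded in $L^2(0,T;H^1(\Omega))$.
\end{itemize}

\noindent\textbf{Third step: Limit $n\to\infty$.}
By (ii) we can pass to a subsequence with $J_i^n\wto J_i$ in $L^2(Q)^N$. Integrating \eqref{eq:galerkin} in time and using (i), we find for every $k$ and every $t\in[0,T]$ that
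\[
\int_\Omega r_i^n(t)\varphi_k\,dx\ \longrightarrow\ \int_\Omega r_i^0\varphi_k\,dx-\int_0^t\!\!\int_\Omega J_i\cdot\nabla\varphi_k\,dx\,d\tau .
\]
The functions $r^n(t)$ take values in the compact convex set $\T$, and the $\varphi_k$ are dense. So for every $t$ the sequence $r^n(t)$ converges weakly in $L^2(\Omega)^2$ to a $\T$-valued function $r(t)$, and \eqref{eq:weak} holds. In particular $r$ is weakly continuous in time, hence measurable, and $r^n\wto r$ in $L^2(Q)^2$ by dominated convergence. It remains to verify the Sobolev regularity and to show that $J_i$ is given by \eqref{eq:J}.

By (iii), $w_n\wto w$ in $L^2(0,T;H^1(\Omega))$. Lemma~\ref{lem:product} with $f_n=g_n=w_n$ gives $\|w_n\|_{L^2(Q)}\to\|w\|_{L^2(Q)}$. Thus $w_n\to w$ strongly in $L^2(Q)$, and also $s_n\to s$ because $|s_n-s|^2\le|w_n-w|$. All these functions are uniformly bounded, so $s_nr_i^n\wto sr_i$ and $w_nr_i^n\wto wr_i$ in $L^2(Q)$. By (iii) again,
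\[
s_n\wto s,\qquad s_nr_i^n\wto sr_i,\qquad w_nr_i^n\wto wr_i\qquad\text{in }L^2(0,T;H^1(\Omega)),
\]
which proves the regularity. Finally, \eqref{eq:key} shows that
\[
\frac1{d_i}J_i^n=4s_n\nabla(s_nr_i^n)-3\nabla(w_nr_i^n)+w_nr_i^n\,a_i[r^n].
\]
Test this with $\psi\in C_c^\infty(Q)^N$. The first term converges as the product of a strongly and a weakly convergent sequence, and the second converges weakly. The third converges by Lemma~\ref{lem:product} with $f_n=a_i[r^n]\cdot\psi$ and $g_n=w_nr_i^n$. Therefore
\[
J_i=d_i\big(4s\nabla(sr_i)-3\nabla(wr_i)+wr_i\,a_i[r]\big).
\]
This is \eqref{eq:J}, since $\nabla(wr_i)=s\nabla(sr_i)+sr_i\nabla s$ by the product rule in $H^1(\Omega)\cap L^\infty(\Omega)$.
\end{proof}

\section{Transient Model on the Whole Space}\label{sec:whole}

We now take $\Omega=\R^N$ and replace \textbf{(K)} and \textbf{(V)} by the following conditions.
\begin{itemize}
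\item[\textbf{(K$'$)}] $K\in W^{1,1}_{loc}(\R^N)$ and $\nabla K\in L^1(\R^N)^N+L^\infty(\R^N)^N$.
\item[\textbf{(V$'$)}] $V_i=\kappa_iV$ with $\kappa_i>0$, where $0\le V\in W^{1,\infty}_{loc}(\R^N)$ and $\liminf_{|x|\to\infty}V(x)/|x|^2>0$.
\end{itemize}
The first holds whenever $\nabla K$ is no more singular at zero and at infinity than the gradient of the Coulomb kernel. The second is the confinement condition of \cite{BBP}.

\subsection{Existence of weak solutions}

\begin{thm}\label{thm:whole}
Assume \textbf{(K$'$)} and \textbf{(V$'$)}, and let $r^0:\R^N\to\T$ be measurable with $\int(1+V)\rho^0\,dx<\infty$. Then there is a measurable $r:\R^N\times(0,T)\to\T$ with $\sup_t\int(1+V)\rho(t)\,dx<\infty$ such that
\begin{itemize}
\item[(a)] $\rho,s,sr_i\in L^2(0,T;H^1(B))$ for every ball $B$;
\item[(b)] the fluxes \eqref{eq:J} lie in $L^2(\R^N\times(0,T))^N$ and \eqref{eq:weak} holds for all $\varphi\in H^1(\R^N)$. In particular $r_i\in L^2(0,T;L^2(\R^N))\cap H^1(0,T;H^{-1}(\R^N))$.
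\end{itemize}
If in addition $|\nabla V(x)|\le C(1+|x|)$, then $\rho,\,sr_i\in L^2(0,T;H^1(\R^N))$.
\end{thm}

Under the last condition, the assumption on $r^0$ just means finite mass and second moment, and we recover the full conclusion of \cite[Theorem~4.4]{BBP}. As in \cite{BBP}, we exhaust $\R^N$ by balls.

\begin{proof}
Write $a_i=\nabla\Phi_i+b_i$ with $\Phi_i=V_i/\eps$, so that $b_i$ is the convolution term. For $m\in\mathbb N$ we carry out the first two steps of the previous proof on the ball $B_m$, including the functions $1$ and $V$ in $X_n$. By (i) we can fix $n=n(m)\ge m$ so large that the Galerkin solution satisfies
\[
\delta_n\sup_t\|u(t)\|_{L^1(B_m)}+\delta_n\|\Phi\|_{L^2(B_m)}^2+\int_{B_m}(1+V)|r(0)-r^0|\,dx\le\frac1m .
\]
From now on, constants do not depend on $m$. The choice $\varphi=1$ in \eqref{eq:galerkin} gives $\int_{B_m}\rho(t)\,dx\le C$, and hence $|b_i[r]|\le C$ by \textbf{(K$'$)}. The choice $\varphi=u_i+\Phi_i$ gives
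\[
\frac{d}{dt}\int_{B_m}\Big(h(r)+r\cdot\Phi+\frac{\delta_n}2|u+\Phi|^2\Big)dx
\le\sum_i\frac{d_i}2\int_{B_m}wr_i\big(|b_i[r]|^2-|\nabla(u_i+\Phi_i)|^2\big)dx .
\]
At $t=0$ the integral on the left is at most $C$, because $h\le0$. By concavity of the logarithm,
\[
-h(r)-\frac12r\cdot\Phi=w\log\frac1w+\sum_ir_i\log\frac{e^{-\Phi_i/2}}{r_i}\le\log\Big(1+\sum_ie^{-\Phi_i/2}\Big)\le\sum_ie^{-\Phi_i/2},
\]
and the right-hand side is integrable over $\R^N$. Consequently
\begin{equation}\label{eq:wholeest}
\sup_t\int_{B_m}(1+V)\rho\,dx+\sum_i\int_0^T\!\!\int_{B_m}wr_i|\nabla(u_i+\Phi_i)|^2\,dx\,dt\le C .
\end{equation}
This bounds the fluxes in $L^2(B_m\times(0,T))^N$. Moreover
\begin{equation}\label{eq:local}
wr_i|\nabla u_i|^2\le2wr_i|\nabla(u_i+\Phi_i)|^2+C\rho|\nabla V|^2,
\end{equation}
so \eqref{eq:grad} yields the bounds (iii) on every fixed ball.

Denote these densities and fluxes, extended by zero, by $r^m$ and $J_i^m$. As in the third step, along a subsequence we have $J_i^m\wto J_i$ in $L^2(\R^N\times(0,T))^N$ and $r^m(t)\wto r(t)$ in $L^2(\R^N)^2$ for every $t$, and \eqref{eq:weak} holds on $\R^N$. The limit inherits the moment bound in \eqref{eq:wholeest}. The $r^m(t)$ are uniformly bounded and have uniformly bounded second moments, so $\int fr_i^m(t)\,dx\to\int fr_i(t)\,dx$ for every $f\in L^1(\R^N)+L^\infty(\R^N)$. Hence $b_i[r^m]\to b_i[r]$ pointwise and boundedly. The rest of the third step now applies on every ball and proves (a) and (b).

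If $|\nabla V|\le C(1+|x|)$, then $|\nabla V|^2\le C(1+V)$ by \textbf{(V$'$)}. By \eqref{eq:grad}, \eqref{eq:wholeest} and \eqref{eq:local}, the gradient bounds are then independent of the ball, and they pass to the weak limit. Since $0\le sr_i\le\rho$ and $\rho\in L^2(\R^N\times(0,T))$, the last assertion follows.
\end{proof}

\subsection{A counterexample to global regularity}

Some condition on $V$ beyond \textbf{(V$'$)} is necessary for the last assertion of Theorem~\ref{thm:whole}. For integers $k\ge1$ let $I_k=[k,k+1]$ and $M_k=2^{10k}$. Define $\psi_k(x)=\operatorname{dist}(M_kx,\mathbb Z)$ on $I_k$ and $\psi_k=0$ elsewhere. The data below satisfy all hypotheses of \cite[Theorem~4.4]{BBP}.

\begin{prop}
Let $N=1$, $\eps=D=1$, $K=0$, $V_1=V_2=V=x^2+\sum_k\psi_k$ and $r_1^0=r_2^0=2^{-|x|}/8$. Then for no $T>0$ is there a weak solution with $\rho\in L^2(0,T;H^1(\R))\cap H^1(0,T;H^{-1}(\R))$.
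\end{prop}

\begin{proof}
Suppose there is one, and set $f=\rho(1-\rho)$ and $A_k=\int_0^T\!\int_{I_k}f\,dx\,dt$. The constants $c,C>0$ below do not depend on $k$. Adding the two equations gives $\partial_t\rho=\partial_x(\partial_x\rho+fV')$, which we test with $\psi_k$. On $I_k$ we have $0\le\psi_k\le\frac12$, $|\psi_k'|=M_k$ and $V'\psi_k'\ge M_k^2/2$. Thus $M_k^2A_k/2\le\frac12+CM_k$, and so $A_k\le C/M_k$.

Fix $0\le\chi\in C_c^\infty(0,1)$ with integral one, and let $\mu_k(t)=\int\rho(x,t)\chi(x-k)\,dx$. Then $2^{-k-3}\le\mu_k(0)\le\frac18$, and the time regularity of $\rho$ gives $|\mu_k(t)-\mu_k(0)|\le C\sqrt t$. Hence $2^{-k-4}\le\mu_k(t)\le\frac12$ for $t\le c\,4^{-k}$. For almost every such $t$ the function $\rho(\cdot,t)$ is continuous and attains the value $\mu_k(t)$ in $I_k$. Using $f^2\le f$ and $|\partial_xf|\le|\partial_x\rho|$, we get
\[
c\,4^{-k}\le\max_{I_k}f^2\le\int_{I_k}\big(f^2+2f|\partial_xf|\big)dx\le\int_{I_k}\big(f+2\sqrt f\,|\partial_x\rho|\big)dx .
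\]
Integration in time yields $c\,16^{-k}\le A_k+C\sqrt{A_k}\le C\,32^{-k}$, which fails for large $k$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BBP}
Judith Berendsen, Martin Burger, and Jan-Frederik Pietschmann.
\newblock On a cross-diffusion model for multiple species with nonlocal interaction and size exclusion.
\newblock {\em Nonlinear Anal.}, 159:10--39, 2017.
\newblock Theorem numbers refer to arXiv:1609.05024.

\bibitem{BE}
Arne Berrens and Robert Eymard.
\newblock Convergence of a control volume finite element scheme for a cross-diffusion system modeling ion transport.
\newblock arXiv:2603.12809, 2026.

\bibitem{BDPS}
Martin Burger, Marco Di~Francesco, Jan-Frederik Pietschmann, and B\"arbel Schlake.
\newblock Nonlinear cross-diffusion with size exclusion.
\newblock {\em SIAM J. Math. Anal.}, 42(6):2842--2871, 2010.

\bibitem{BS}
Martin Burger and Simon Schulz.
\newblock Well-posedness and stationary states for a crowded active Brownian system with size-exclusion.
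\newblock arXiv:2309.17326, 2023.

\bibitem{CHM}
Cl\'ement Canc\`es, Maxime Herda, and Annamaria Massimini.
\newblock Convergence and long-time behavior of finite volumes for a generalized Poisson--Nernst--Planck system with cross-diffusion and size exclusion.
\newblock arXiv:2411.11583, 2024.

\bibitem{DJ}
Michael Dreher and Ansgar J\"ungel.
\newblock Compact families of piecewise constant functions in $L^p(0,T;B)$.
\newblock {\em Nonlinear Anal.}, 75(6):3072--3077, 2012.

\bibitem{GJ}
Anita Gerstenmayer and Ansgar J\"ungel.
\newblock Analysis of a degenerate parabolic cross-diffusion system for ion transport.
\newblock arXiv:1706.07261, 2017.

\bibitem{HB}
Katharina Hopf and Martin Burger.
\newblock On multi-species diffusion with size exclusion.
\newblock {\em Nonlinear Anal.}, 224:113092, 2022.

\bibitem{J}
Ansgar J\"ungel.
\newblock The boundedness-by-entropy method for cross-diffusion systems.
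\newblock {\em Nonlinearity}, 28(6):1963--2001, 2015.

\bibitem{L}
Pierre-Louis Lions.
\newblock {\em Mathematical Topics in Fluid Mechanics. Vol.~2: Compressible Models}.
\newblock Oxford University Press, 1998.

\bibitem{M}
Ayman Moussa.
\newblock Some variants of the classical Aubin--Lions lemma.
\newblock {\em J. Evol. Equ.}, 16(1):65--93, 2016.

\bibitem{PH}
Kevin~J. Painter and Thomas Hillen.
\newblock Volume-filling and quorum-sensing in models for chemosensitive movement.
\newblock {\em Can. Appl. Math. Q.}, 10(4):501--543, 2002.

\bibitem{SLH}
Matthew~J. Simpson, Kerry~A. Landman, and Barry~D. Hughes.
\newblock Multi-species simple exclusion processes.
\newblock {\em Physica A}, 388(4):399--406, 2009.

\bibitem{ZJ}
Nicola Zamponi and Ansgar J\"ungel.
\newblock Analysis of degenerate cross-diffusion population models with volume filling.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 34:1--29, 2017.

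\end{thebibliography}

\end{document}
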